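\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\sO}{\mathcal O}
\newcommand{\wt}{\widetilde}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Optimal slope inequalities for a singular fiber\\ in a family of algebraic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every minimal singular fiber $F$ of genus $g\geq 2$ satisfies $c_1^2(F)\geq\chi_F$ and $c_2(F)\leq \frac{55g}{6}$, and that $c_1^2(F)\geq\frac16$ unless $F$ is semistable. We find all cases of equality. This answers three questions of Lu and Tan, including their conjecture on $c_2$. We then prove sharp forms of the slope inequality and of both Lu--Tan bounds on $\chi_F$, with constants depending on the stable model of $F$.
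\end{abstract}

\section{Introduction and main results}

The Chern numbers of a singular fiber measure how much the invariants of a fibration drop under semistable reduction. This paper has two aims. The first is to supply the three optimal inequalities for these numbers which were left open by Lu and Tan \cite{LT}. The second is to show how the inequalities improve when the stable model of the fiber is known.

Let $f:X\to C$ be a relatively minimal fibration of genus $g\geq2$ on a smooth complex projective surface, with relative invariants $K_f^2$, $e_f$ and $\chi_f=\deg f_*\omega_f$. Let $F$ be a fiber. Take a base change $\wt C\to C$ of degree $d$ which makes $F$ semistable and is unramified over the other critical values. If $\wt f:\wt X\to\wt C$ is the new relatively minimal fibration, then Tan's Chern numbers \cite{Ta94,Ta96} are
$$
c_1^2(F)=K_f^2-\frac1dK_{\wt f}^2,\qquad c_2(F)=e_f-\frac1de_{\wt f},\qquad \chi_F=\chi_f-\frac1d\chi_{\wt f}.
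$$
Let $\bar F$ be the minimal normal crossing model of $F$, and put $N=g-p_a(\bar F_{\rm red})$, so that $0\leq N\leq g$. The following facts are known (see \cite{Ta96} and \cite[\S1]{LT}).

\begin{enumerate}
\item $c_1^2(F)+c_2(F)=12\chi_F$. The three numbers vanish if $F$ is semistable and are positive otherwise.
\item $c_1^2(F)\leq8\chi_F$, with equality for multiples of smooth curves.
\item $\frac16N\leq\chi_F\leq\frac56N$ \ (\cite[Theorem 1.1]{LT}).
\item $c_1^2(F)\leq4g-\frac{24}5$, and $c_2(F)\geq\frac{11}6$ if $F$ is not semistable \ (\cite[Theorem 1.2]{LT}).
\end{enumerate}

This list lacks the optimal upper bound for $c_2(F)$, and the optimal lower bounds for $c_1^2(F)$ and for the slope $c_1^2(F)/\chi_F$. At the end of \cite{LT}, Lu and Tan conjecture that $c_2(F)\leq\frac{55g}6$, and they ask whether $c_1^2(F)\geq\frac16$ and $c_1^2(F)\geq\chi_F$ for non-semistable fibers. We prove all three statements.

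Let $X^c$ be obtained from $X$ by contracting the $(-2)$-curves in $F$. The fiber $F^c$ of $X^c$ corresponding to $F$ is the {\it canonical model} of $F$.

\begin{theorem}\label{T1} {\bf (Slope inequality)}
\begin{enumerate}
\item[$1)$] $c_1^2(F)\geq\chi_F$, or equivalently $c_2(F)\leq11c_1^2(F)$.
\item[$2)$] Equality holds if and only if $F^c$ is reduced and has only nodes and ordinary cusps as singularities.
\item[$3)$] As $F$ runs over the non-semistable fibers of all genera $g\geq2$, the slope $c_1^2(F)/\chi_F$ takes exactly the rational values in $[1,8]$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T2} The following bounds are optimal for every $g\geq2$.
\begin{enumerate}
\item[$1)$] $c_1^2(F)\geq\frac16N$. If $F$ is not semistable, then $c_1^2(F)\geq\frac16$, with equality exactly when $F$ is reduced and nodal except for a single ordinary cusp.
\item[$2)$] $c_2(F)\leq\frac{55}6N\leq\frac{55g}6$. We have $c_2(F)=\frac{55g}6$ exactly when $F^c$ is reduced and nodal except for $g$ ordinary cusps, and $X^c$ has a singularity of type $E_8$ at each cusp.
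\end{enumerate}
\end{theorem}

Let $Z$ be the stable model of $F$. For the extremal fibers above, $Z$ has tails of genus one. Without such tails much more is true. For a subcurve $Y\subseteq Z$, let $n(Y)$ be the number of points in which $Y$ meets the rest of $Z$. Put
$$
\sigma(p,0)=\frac{4p-4}p,\quad \sigma(p,1)=\frac{(2p-1)^2}{p^2},\quad \sigma(p,2)=\frac{4p}{p+1},\quad \sigma(p,3)=\frac{4p+2}{p+1}.
$$
Let $\sigma(Z)$ be the minimum of $\sigma(p_a(Y),n(Y))$ over all connected subcurves $Y$ with $p_a(Y)\geq1$ and $n(Y)\leq3$, including $Y=Z$. Thus $1\leq\sigma(Z)\leq4-\frac4g$.

\begin{theorem}\label{T3} {\bf (Refined slope inequality)} Every fiber satisfies
$$c_1^2(F)\geq\sigma(Z)\,\chi_F .$$
For every $g\geq 2$ and every value which $\sigma$ takes on stable curves of genus $g$, equality holds for some non-semistable fiber of genus $g$ with this value of $\sigma(Z)$.
\end{theorem}

For example, $c_1^2(F)\geq2\chi_F$ if $Z$ has no tail of genus one. If $n(Y)\geq k$ for all proper subcurves $Y$, then $c_1^2(F)\geq\min\{k,4-\frac4g\}\chi_F$. In particular, the slope inequality of Xiao \cite{Xi87} and Cornalba--Harris \cite{CH} holds for each single fiber whose stable model is irreducible. For fibers of isotrivial families this was observed in \cite{LT}.

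Let $\gamma$ be the least genus of a smooth irreducible component $Y$ of $Z$ with $n(Y)\leq1$. If there is no such component, put $\gamma=\infty$.

\begin{theorem}\label{T4} {\bf (Refined bounds on $\chi$)} Every fiber satisfies
$$
\left(\frac14-\frac1{8\gamma+4}\right)N\leq\chi_F\leq\left(\frac34+\frac1{8\gamma+4}\right)N .
$$
For every $g\geq2$ and every $\gamma\in\{1,\dots,g,\infty\}$, each bound is attained by a non-semistable fiber.
\end{theorem}

The case $\gamma=1$ gives the constants $\frac16$ and $\frac56$ of \cite{LT}. The case $\gamma=g$ replaces the bound $\chi_f\leq\frac{5g}6r$ of \cite[Corollary 1.5]{LT} by the optimal one.

\begin{corollary}\label{C5} If $f$ is isotrivial and has $r$ singular fibers, then $\chi_f\leq\frac{g(3g+2)}{4g+2}\,r$. The constant is optimal for every $g\geq2$.
\end{corollary}

The numbers $12-\sigma(p,n)$ for $n=1,2,3$ were computed by Alper, Fedorchuk and Smyth \cite[Table 1]{AFS} as slopes attached to the singularities $A_{2p}$, $A_{2p+1}$, $D_{2p+2}$. These singularities provide our extremal examples. The proof of Theorem \ref{T3} is a local version of Xiao's method \cite{Xi87}, carried out on the reducible curve $Z$. It compares two models through a filtration of the section ring of one special fiber, as in \cite{BX,Ha}, and it uses volumes of filtered linear series in the spirit of \cite{BC}. The sharp constants come from an extra term contributed by each base point (Lemma \ref{convex}).

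\section{Chern numbers and the stable model}

The facts in this section are essentially known. See \cite{Ta94,Ta96} for the divisor $D$, \cite{Vi} for the inclusion of lattices, and \cite{EHN15,EHN24} for the eigenvalues. We prove them in the form that we need.

\subsection{Comparison of the canonical divisors}

Let $\bar X\to X$ be the sequence of blow-ups turning $F$ into $\bar F$. We take $\pi:\wt C\to C$ totally ramified over $f(F)$, with local equation $t=s^d$ and with $d$ sufficiently divisible. Let $X'$ be the minimal resolution of the normalization of $\bar X\times_C\wt C$. The fiber $F'$ of $f':X'\to\wt C$ over $s=0$ is a reduced nodal curve. There are morphisms $\Pi:X'\to X$ and $\tau:X'\to\wt X$. Let $\wt F=\tau(F')$. Then $Z$ is obtained from $\wt F$ by contracting its $(-2)$-curves.

Write $K=K_{\wt f}$. The relative canonical sheaves agree away from $F'$, so
$$\Pi^*K_f=\tau^*K+D$$
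for a well-defined divisor $D$ supported on $F'$. Put $E=\tau_*D$.

\begin{lemma}\label{D} Suppose that a component $\Gamma'$ of $F'$ dominates a component $\Gamma$ of $F$ of multiplicity $n$. Then its coefficient in $D$ is at least $d(1-\frac1n)$, and it is strictly larger if $\tau$ contracts $\Gamma'$. Moreover $D\geq0$.
\end{lemma}

\begin{proof}
Choose coordinates $(z,w)$ at a general point of $\Gamma$ with $t=z^n$. Then $(s,w)$ are coordinates at a general point of $\Gamma'$, and $z$ is a constant multiple of $s^{d/n}$. The sheaves $\omega_f$ and $\omega_{f'}$ are generated by $z^{1-n}dw$ and $dw$. So $\Gamma'$ has coefficient $d(1-\frac1n)$ in $\Pi^*K_f-K_{f'}$. The divisor $K_{f'}-\tau^*K$ is effective, and its support is the exceptional locus of $\tau$. This gives the first assertion.

Write $D=D^+-D^-$, with $D^\pm$ effective and without common components. Then $\Pi$ contracts $D^-$, so $(D^-)^2=(\tau^*K+D^+)D^-\geq0$. Since the support of $D^-$ is not all of $F'$, Zariski's lemma gives $D^-=0$.
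\end{proof}

Expanding $(\tau^*K+D)^2$, we get
\begin{equation}\label{c1}
d\,c_1^2(F)=K\cdot E+\Pi^*K_f\cdot D .
\end{equation}
Both terms are nonnegative, because $f$ and $\wt f$ are relatively minimal.

\subsection{Two lattices of pluricanonical forms}

Let $\Lambda_\nu$ and $M_\nu$ be the stalks at $s=0$ of $\wt f_*\omega_{\wt f}^{\nu}$ and $\pi^*f_*\omega_f^{\nu}$. They are $\mathbb C\{s\}$-lattices in the same vector space, and $\Lambda_\nu/s\Lambda_\nu=H^0(Z,\omega_Z^\nu)$.

Put $\zeta=e^{2\pi i/d}$. The covering transformation $s\mapsto\zeta s$ lifts to an automorphism $\varphi$ of a neighborhood of $\wt F$, and it induces an automorphism $\varphi$ of $Z$. Each $\Lambda_\nu$ has a basis of eigenvectors of $\varphi^*$. For $\nu=1$ we write such a basis as $\eta_1,\dots,\eta_g$, where $\varphi^*\eta_i=\zeta^{a_i}\eta_i$ and $0\leq a_i<d$.

\begin{lemma}\label{lattice}
{\rm 1)} $\Lambda_\nu\subseteq M_\nu$ for all $\nu\geq1$.

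{\rm 2)} The forms $s^{-a_i}\eta_i$ are a basis of $M_1$.

{\rm 3)} Exactly $N$ of the numbers $a_i$ are nonzero.
\end{lemma}

\begin{proof}
1) Let $\eta\in\Lambda_\nu$ satisfy $\varphi^*\eta=\zeta^a\eta$ with $0\leq a<d$. Then $s^{-a}\eta$ is invariant, so it is a meromorphic section of $\omega_f^\nu$ near $F$, regular off $F$. In the notation of Lemma \ref{D}, its pole order along $\Gamma'$ as a section of $\Pi^*\omega_f^\nu$ is at most $a-d(1-\frac1n)<\frac dn$. Since $\frac dn$ is the ramification index of $\Pi$ along $\Gamma'$, there is no pole along $\Gamma$. Hence $s^{-a}\eta\in M_\nu$.

2) If $\eta$ is a local section of $f_*\omega_f$, then $\eta\wedge dt$ defines a holomorphic $2$-form near $\wt F$. So $\eta=\sum c_i(s)\eta_i$, where the $c_i$ have poles of order at most $d-1$. Invariance of $\eta$ gives $c_i\in s^{-a_i}\mathbb C\{t\}$. The other inclusion was proved in 1).

3) Let $F_1$ be the special fiber of the normalization of $\bar X\times_C\wt C$. Both $F_1$ and $Z$ are nodal curves obtained from $F'$ by contracting trees of rational curves. So $H^1(\sO_{F_1})\cong H^0(\omega_Z)^\vee$, equivariantly. As $F_1/\langle\varphi\rangle=\bar F_{\rm red}$, the invariant part has dimension $p_a(\bar F_{\rm red})$.
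\end{proof}

\subsection{Formulas for the Chern numbers}

For real $x\geq0$, let $R^\nu_x\subseteq H^0(Z,\omega_Z^\nu)$ be the image of $\Lambda_\nu\cap s^{\lceil dx\rceil}M_\nu$, and put $V_x=R^1_x$. This filtration is decreasing and left continuous in $x$, and
$$
R_0^\nu=H^0(Z,\omega_Z^\nu),\qquad R_x^\nu\cdot R_{x'}^{\nu'}\subseteq R_{x+x'}^{\nu+\nu'} .
$$
By elementary divisors, $\int_0^\infty\dim R_x^\nu\,dx=\frac1d\operatorname{length}(M_\nu/\Lambda_\nu)$. Riemann--Roch gives $\deg f_*\omega_f^\nu=\binom\nu2K_f^2+\chi_f$, and similarly for $\wt f$. Therefore
\begin{equation}\label{RR}
\int_0^\infty\dim R_x^\nu\,dx=\binom\nu2c_1^2(F)+\chi_F .
\end{equation}
In particular,
\begin{equation}\label{chi}
\chi_F=\int_0^\infty\dim V_x\,dx=\sum_{i=1}^g\frac{a_i}d .
\end{equation}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

In \S\S3--5 we prove the inequalities and the characterizations of equality. The examples needed for Theorem \ref{T1}, 3) and for the optimality statements are given in \S6.

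\subsection{The inequality $c_1^2\geq\chi$}

For $j\geq1$, let $Y_j$ be the reduced union of the components of $\wt F$ whose coefficient in $E$ is at least $j$. Elements of $M_1$ are sections of $K+E$. So a form in $\Lambda_1\cap s^jM_1$ vanishes on every component of $\wt F$ outside $Y_j$. This gives an injection $V_{j/d}\subseteq H^0(Y_j,\omega_{Y_j})$.

Let $T$ be a connected component of $Y_j$. Then
\begin{equation}\label{KT}
K\cdot T=2p_a(T)-2-T^2\geq p_a(T).
\end{equation}
Indeed, if $p_a(T)=0$, this holds because $K$ is nef on $\wt F$. If $p_a(T)\geq1$, then either $T^2\leq-1$, or $T=\wt F$ and $p_a(T)=g\geq2$. By \eqref{chi} and \eqref{c1},
\begin{equation}\label{chain}
d\chi_F=\sum_{j\geq1}\dim V_{j/d}\leq\sum_{j\geq1}h^0(\omega_{Y_j})\leq\sum_{j\geq1}K\cdot Y_j=K\cdot E\leq d\,c_1^2(F).
\end{equation}
This proves Theorem \ref{T1}, 1).

\subsection{Fibers with $c_1^2=\chi$}

Put $X_1=X^c\times_C\wt C$. The next two lemmas prove Theorem \ref{T1}, 2).

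\begin{lemma} If $c_1^2(F)=\chi_F$, then $F^c$ is reduced and has only nodes and ordinary cusps.
\end{lemma}

\begin{proof}
Equality holds throughout \eqref{chain}, so $\Pi^*K_f\cdot D=0$. Let $\Gamma$ be a component of $F$ with $K_f\Gamma>0$. Every component $\Gamma'$ dominating $\Gamma$ has coefficient $0$ in $D$. By Lemma \ref{D}, $\Gamma$ has multiplicity one and $\tau$ does not contract $\Gamma'$.

It follows that $F^c$ is reduced and $X_1$ is normal. It also follows that $\Pi^*K_f$ has degree zero on all $\tau$-exceptional curves. Hence $D=\tau^*E$, and $X'\to X_1$ factors through a birational morphism $\rho:\wt X\to X_1$. The divisor $K+E$ is nef on $\wt F$, and $\rho$ contracts exactly those components on which it has degree zero.

Since $(K+E)E=0$, the support $Y_1$ of $E$ is contracted. In particular $Y_1\neq\wt F$. Let $T_1,\dots,T_m$ be the connected components of $Y_1$, and let $E_i$ be the part of $E$ supported on $T_i$. Then $KE_i=-E_i^2>0$, so $KT_i>0$. Equality in \eqref{KT} now forces $p_a(T_i)=1$ and $T_i^2=-1$. Thus $T_i$ meets the rest of $\wt F$ in one point. The component which it meets has positive degree for $K+E$, and so is not contracted. All remaining contracted curves are $(-2)$-curves disjoint from $Y_1$. They form chains, which are contracted to nodes.

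So $F^c$ is nodal away from the points $\rho(T_i)$, and it has one branch at each of them. These points are singular on $F^c$, since otherwise $X_1$ would be smooth there and $T_i$ would be a tree of rational curves. The partial normalization of $F^c$ at these $m$ points has the same arithmetic genus as $\wt F-Y_1$, namely $g-m$. Hence each point has $\delta$-invariant one, and is an ordinary cusp.
\end{proof}

Conversely, let $F^c$ be reduced with only nodes and ordinary cusps. Near a cusp, $X^c$ is induced from the versal deformation, so it has an equation
$$w^2=z^3+a(t)z+b(t).$$
Put $e=\min\{\frac14\operatorname{ord}a,\frac16\operatorname{ord}b\}$. The point is smooth or a rational double point of $X^c$. As for Weierstrass models of elliptic surfaces, its type determines $e$.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline
$X^c$ & smooth & $A_1$ & $A_2$ & $D_n$ & $E_6$ & $E_7$ & $E_8$\\ \hline
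$e$ & $\frac16$ & $\frac14$ & $\frac13$ & $\frac12$ & $\frac23$ & $\frac34$ & $\frac56$\\ \hline
\end{tabular}
\end{center}

\begin{lemma}\label{cusps} In this situation $N$ is the number of cusps of $F^c$, and $c_1^2(F)=\chi_F=\sum e$, where the sum runs over the cusps.
\end{lemma}

\begin{proof}
At each cusp take the weighted blow-up of $X_1$ given by $z=s^{2de}z'$, $w=s^{3de}w'$. It replaces the cusp by a curve
$$T:\ w'^2=z'^3+a_0z'+b_0,\qquad(a_0,b_0)\neq(0,0).$$
This curve is smooth or nodal, and its point at infinity is attached by a node to the normalized branch. On a component of $F^c$ with $c$ cusps, the degree of the dualizing sheaf was at least $\max\{1,2c-2\}\geq c$, and it drops by $c$. So the new fiber is reduced and nodal with nef dualizing sheaf, and $\wt X$ is the minimal resolution of the blown-up surface.

Thus $D=\tau^*E$, the divisor $E$ is exceptional over $X_1$, and the second term in \eqref{c1} vanishes. Since $dz'/w'=s^{de}dz/w$, the curve $T$ has coefficient $de$ in $E$. We have $KT=1$, and the other exceptional curves are $(-2)$-curves. Hence $c_1^2(F)=\sum e$.

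The automorphism $\varphi$ multiplies the form $dz'/w'$ on $T$ by $\zeta^{de}$, and it is the identity on the strict transform of $F^c$. The remaining assertions follow from \eqref{chi} and Lemma \ref{lattice}, 3).
\end{proof}

\subsection{Bounds on $c_1^2$ and $c_2$}

By Theorem \ref{T1}, 1) and the inequalities $\frac16N\leq\chi_F\leq\frac56N$,
$$
c_1^2(F)\geq\chi_F\geq\frac16N,\qquad c_2(F)=12\chi_F-c_1^2(F)\leq11\chi_F\leq\frac{55}6N .
$$
If $F$ is not semistable, then $\chi_F>0$, and so $N\geq1$.

If $c_1^2(F)=\frac16$ or $c_2(F)=\frac{55g}6$, then $c_1^2(F)=\chi_F$, and Lemma \ref{cusps} applies. We have $\sum e=\frac16$ if and only if there is exactly one cusp and $X^c$ is smooth there. This means that $F$ itself is reduced and nodal except for one cusp. We have $\sum e=\frac{5g}6$ if and only if there are $g$ cusps, all at points of type $E_8$. This gives the equality cases of Theorem \ref{T2}.

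\section{Proof of Theorem \ref{T3}}

\subsection{Clifford's inequality on a nodal curve}

Clifford's inequality can fail on reducible curves. The following version needs no assumption beyond connectedness on the curve; compare \cite{FT}.

\begin{lemma}\label{Cliff} Let $P$ be a connected nodal curve, and let $S\geq0$ be a divisor supported at smooth points. If $L=\omega_P(-S)$ has a section $\eta$ with finitely many zeros, then $\deg L\geq2h^0(L)-2$.
\end{lemma}

\begin{proof}
Choose a minimal divisor $0\leq S_0\leq S$ with $h^0(S_0)=h^0(S)$. Then $\sO(S_0)$ is globally generated, so it has a section having no common zero with $\eta$. The two sections give an exact sequence
$$0\to\sO_P\to\sO(S_0)\oplus L\to L(S_0)\to0 .$$
As $L(S_0)\subseteq\omega_P$, we get $h^0(S)+h^0(L)\leq1+p_a(P)$. Now add the Riemann--Roch equality $h^0(L)-h^0(S)=\deg L+1-p_a(P)$.
\end{proof}

\subsection{The contribution of a component}

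Let $\Gamma$ be an irreducible component of $Z$, and put $k_\Gamma=\deg\omega_Z|_\Gamma>0$. Let $\ell_\Gamma$ be the largest $x>0$ with $V_x|_\Gamma\neq0$, or $0$ if there is none. For $0<x\leq\ell_\Gamma$, let
$$B(x)=\sum_qB_q(x)\,q$$
be the base divisor of $V_x$ on the normalization of $\Gamma$. Here the forms are regarded as sections of the pullback of $\omega_Z$. We set $B(0)=0$ and
$$m_\Gamma(x)=k_\Gamma-\deg B(x)\geq0 .$$

Each $B_q$ is a nondecreasing, left continuous step function, and only finitely many of them are nonzero. If $B_q(x)>0$, let $(x',x'']$ be the maximal interval containing $x$ on which $B_q$ is constant, and let
$$J_q(x)=B_q(x)-B_q(x')\geq1$$
be the last jump. Put $J_q(x)=0$ if $B_q(x)=0$, and put $J_\Gamma=\sum_qJ_q$. Finally, let $b_q$ be the largest convex function on $[0,\ell_\Gamma]$ with $b_q\leq B_q$, and define
$$
v_\Gamma=k_\Gamma-\sum_qb_q,\qquad c_\Gamma=2\int_0^{\ell_\Gamma}v_\Gamma(x)\,dx .
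$$

\begin{lemma}\label{volume} $c_1^2(F)\geq\sum_\Gamma c_\Gamma$.
\end{lemma}

\begin{proof}
Fix $\Gamma$ and $0<x<\ell_\Gamma$, and put $S_\nu=R^\nu_{\nu x}|_\Gamma$. We first show that
\begin{equation}\label{vol}
\liminf_{\nu\to\infty}\frac{\dim S_\nu}{\nu}\geq v_\Gamma(x).
\end{equation}

The graph of $b_q$ is the lower convex hull of finitely many points of the graph of $B_q$. So there are $x_1\leq x\leq x_2$ and $\alpha\in[0,1]$ with
$$x=(1-\alpha)x_1+\alpha x_2,\qquad b_q(x)=(1-\alpha)B_q(x_1)+\alpha B_q(x_2).$$
Put $\nu_2=\lceil\alpha\nu\rceil$ and $\nu_1=\nu-\nu_2$. For large $\nu$, the space $R^{\nu_i}_{\nu_ix_i}$ contains a section of order $\nu_iB_q(x_i)$ at $q$. Indeed, if $x_i>0$ we take a power of a general element of $V_{x_i}$, and if $x_i=0$ we use the ampleness of $\omega_Z$. The product of these two sections restricts to an element of $S_\nu$ of order $\nu b_q(x)+O(1)$ at $q$. Moreover $S_\nu$ has no base point outside $B(\ell_\Gamma)$. So its moving part has degree at least $\nu v_\Gamma(x)-O(1)$.

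Take $\eta\in V_{\ell_\Gamma}$ nonzero on $\Gamma$. For large $\nu$, $S_\nu$ contains $\eta^{\nu-3}H^0(\omega_Z^3)|_\Gamma$. Since $\omega_Z^3$ is very ample, $S_\nu$ maps $\Gamma$ birationally onto a curve of degree at least $\nu v_\Gamma(x)-O(1)$. The Hilbert polynomial of this curve gives
$$\liminf_{l\to\infty}\frac{\dim S_{l\nu}}{l\nu}\geq v_\Gamma(x)-O(1/\nu).$$
Multiplication by $\eta$ shows that $\dim S_\nu$ is nondecreasing in $\nu$. So \eqref{vol} follows.

Choose $\nu_0$ such that for each $\Gamma$ there is a section $\xi_\Gamma\in H^0(\omega_Z^{\nu_0})$ which is nonzero on $\Gamma$ and vanishes on the other components. The subspaces $\xi_\Gamma R^\nu_{\nu x}$ of $R^{\nu+\nu_0}_{\nu x}$ are linearly independent. By \eqref{RR},
$$
\sum_\Gamma\int_0^{\ell_\Gamma}\frac{\dim R^\nu_{\nu x}|_\Gamma}{\nu}\,dx\leq\frac1{\nu^2}\left(\binom{\nu+\nu_0}2c_1^2(F)+\chi_F\right).
$$
Let $\nu\to\infty$, and apply \eqref{vol} and Fatou's lemma.
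\end{proof}

\begin{lemma}\label{convex}
{\rm 1)} $c_\Gamma\geq\int_0^{\ell_\Gamma}\bigl(2m_\Gamma(x)+J_\Gamma(x)\bigr)dx$.

{\rm 2)} $c_\Gamma\geq k_\Gamma a+m_\Gamma(a)\ell_\Gamma$ for $0\leq a\leq\ell_\Gamma$. In particular, $c_\Gamma\geq k_\Gamma\ell_\Gamma$.
\end{lemma}

\begin{proof}
1) On an interval $(x',x'']$ as above, $b_q$ lies below the chord from $(x',B_q(x'))$ to $(x'',B_q(x''))$. So the mean value of $B_q-b_q$ on this interval is at least $\frac12J_q$. Sum over the intervals and over $q$.

2) The function $v_\Gamma$ is concave. Its values at $0$, $a$, $\ell_\Gamma$ are at least $k_\Gamma$, $m_\Gamma(a)$, $0$. Hence $c_\Gamma\geq a(k_\Gamma+m_\Gamma(a))+(\ell_\Gamma-a)m_\Gamma(a)$.
\end{proof}

\subsection{Pieces and blocks}

Fix $x>0$. Take the union of the components with $\ell_\Gamma\geq x$, and normalize it at those nodes where all sections in $V_x$ vanish. We call the connected components $P$ of the resulting curve the {\it pieces} of level $x$.

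Let $n(P)$ be the number of smooth points of $P$ lying over nodes of $Z$, and let $h(P)=\dim V_x|_P$. Let $k(P)$, $m(P)$ and $J(P)$ be the sums of $k_\Gamma$, $m_\Gamma(x)$ and $J_\Gamma(x)$ over the components of $P$. Thus $k(P)=2p_a(P)-2+n(P)$. We use the notation $k(Y)$ for subcurves of $Z$ as well.

The base divisor of $V_x$ on $P$ is supported at smooth points, and it contains the $n(P)$ points just mentioned. So $V_x|_P\subseteq H^0(\omega_P(-S))$, where $S\geq0$ and $\deg\omega_P(-S)=m(P)$. A general element of $V_x$ has finitely many zeros on $P$. With Lemma \ref{Cliff} we obtain
\begin{equation}\label{piece}
p_a(P)\geq1,\qquad m(P)\geq2h(P)-2,\qquad J(P)\geq n(P).
\end{equation}

Put $\theta=\frac14\sigma(Z)<1$. The definition of $\sigma(Z)$ says that a connected subcurve $Y$ with $p_a(Y)\geq1$ satisfies
\begin{equation}\label{theta}
(1-\theta)k(Y)\geq\begin{cases}2\theta,& n(Y)=0\text{ or }2,\\ \bigl(2+\frac1{k(Y)}\bigr)\theta,& n(Y)=1,\\ \theta,& n(Y)=3.\end{cases}
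\end{equation}
The image $Y$ of a piece $P$ has $p_a(Y)\geq1$, $k(Y)=k(P)$ and $n(Y)\leq n(P)$. Writing $n^*=\max\{n,2\}$, we deduce that
\begin{equation}\label{Delta}
\Delta(P):=(1-\theta)k(P)-\theta\bigl(4-n^*(P)\bigr)\geq0 .
\end{equation}

Cut $Z$ at its separating nodes. We call the resulting subcurves the {\it blocks} of $Z$. A section of $\omega_Z$ has no residue at a separating node, so each piece maps into a single block $W$. A block has no separating node of its own. So every piece $P\neq W$ over $W$ has at least two smooth points lying over nodes of $W$. In particular $n(P)\geq2$ for such a piece.

Fix a block $W$. Put $c_W=\sum_{\Gamma\subseteq W}c_\Gamma$. For a function $u$ on pieces, put
$$\av u=\int_0^\infty\sum_Pu(P)\,dx,$$
where $P$ runs over the pieces of level $x$ lying over $W$. The space $V_x$ injects into the direct sum of its restrictions to all pieces of level $x$. By \eqref{chi} and Lemma \ref{volume}, it is therefore enough to prove for every block that
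\begin{equation}\label{goal}
c_W\geq4\theta\av h .
\end{equation}

Lemma \ref{convex} and \eqref{piece} give
\begin{equation}\label{basic}
c_W\geq\av{4h-4+n},\qquad c_W\geq\av k .
\end{equation}
Combine these two inequalities with weights $\theta$ and $1-\theta$:
$$c_W\geq4\theta\av h+\av{(1-\theta)k-\theta(4-n)} .$$
By \eqref{Delta}, this proves \eqref{goal} if $n(W)\geq2$. It also proves \eqref{goal} if $n(W)=1$ and $(1-\theta)k(W)\geq3\theta$.

\subsection{The case $n(W)\leq1$}

Write $n_0=n(W)$, $k_0=k(W)$ and $p=p_a(W)$. Stability gives $p\geq1$. If $n_0=1$, let $\Gamma_0$ be the component of $W$ containing the attaching point. Put $\iota(P)=1$ if $n_0=1$ and $P$ contains $\Gamma_0$, and $\iota(P)=0$ otherwise. So $\av\iota=\ell_{\Gamma_0}$ when $n_0=1$.

We have $V_0|_W=H^0(\omega_W)$. Let $a\geq0$ be the largest number with $V_a|_W=H^0(\omega_W)$.

\begin{lemma} We have
\begin{align}
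c_W&\geq\av{4h-4+n^*}-(2-n_0)a,\label{first}\\
c_W&\geq\av{k-\iota}+k_0a .\label{second}
\end{align}
\end{lemma}

\begin{proof}
Recall that $\omega_W$ is globally generated. Indeed, every node of $W$ lies on a cycle, so some form has a nonzero residue there. If a smooth point $q$ were a base point, then $h^0(\sO_W(q))=2$. The component through $q$ would be a smooth rational curve all of whose nodes are separating. This is impossible, as $W$ is a block and $p\geq1$.

So for $0<x\leq a$, the only piece over $W$ is $W$ itself, and its base divisor consists of the $n_0$ attaching points. Lemma \ref{convex}, 2) now gives \eqref{second} if $a>0$. If $a=0$, then \eqref{second} follows from \eqref{basic}.

For \eqref{first} we use Lemma \ref{convex}, 1). By \eqref{piece}, $2m+J\geq4h-4+n$ for every piece. This suffices for the pieces $P\neq W$, and for $P=W$ at the levels $x\leq a$. It remains to show that $2m+J\geq4h-2$ when $W$ is a piece of level $x>a$.

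Write $m(y)=\sum_{\Gamma\subseteq W}m_\Gamma(y)$ and $h=\dim V_x|_W$. Let $x'\in[a,x)$ be the largest number with $V_{x'}|_W\neq V_x|_W$. We claim that $m(x')\geq2h$. If $x'>0$, then $W$ is also a piece of level $x'$, and the claim follows from \eqref{piece}. If $x'=0$, then $m(0)=k_0\geq2p-2\geq2h$.

The base divisor is constant on $(x',x]$, so $J(W)\geq m(x')-m(x)$ at level $x$. Hence
$$2m(x)+J(W)\geq m(x)+m(x')\geq4h-2 .\qedhere$$
\end{proof}

{\it Case $n_0=0$.} Combine \eqref{first} and \eqref{second} with weights $\theta$ and $1-\theta$:
$$c_W\geq4\theta\av h+\av\Delta+\bigl((1-\theta)k_0-2\theta\bigr)a .$$
Now \eqref{goal} follows from \eqref{theta} and \eqref{Delta}.

\smallskip
{\it Case $n_0=1$.} We may assume that $(1-\theta)k_0<3\theta$. Put $\beta=\theta/k_0$. Then $\beta\leq1-\theta$ by \eqref{theta}. Combine \eqref{first}, \eqref{second} and $c_W\geq\av k$ with weights $\theta$, $\beta$ and $1-\theta-\beta$. The terms containing $a$ cancel, and we get
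$$c_W\geq4\theta\av h+\av{\Delta-\beta\iota}.$$
By \eqref{Delta}, it remains to check that $\Delta(P)\geq\beta$ for every piece $P$ containing $\Gamma_0$. Let $Y\subseteq W$ be its image.

If $Y=W$, then $\Delta(P)\geq(1-\theta)k_0-2\theta\geq\beta$ by \eqref{theta}. If $n(P)\geq4$, then $\Delta(P)\geq1-\theta\geq\beta$.

Suppose finally that $Y\neq W$ and $n(P)\leq3$. Let $Y'$ be the complementary subcurve of $Y$ in $W$. Each connected component of $Y'$ meets $Y$ in at least two points, and $Y$ also contains the attaching point. Hence $n(Y)=3$, and $Y'$ is connected with $n(Y')=2$. Stability gives $p_a(Y')\geq1$. By \eqref{theta},
$$(1-\theta)k_0=(1-\theta)k(Y)+(1-\theta)k(Y')\geq\theta+2\theta,$$
contrary to our assumption.

This proves \eqref{goal} for all blocks, and with it the inequality in Theorem \ref{T3}.

\section{Proof of Theorem \ref{T4}}

Consider a linear map of finite order with eigenvalues $e^{2\pi i\alpha_j}$, where $0\leq\alpha_j<1$. Let $u$ be the number of nonzero $\alpha_j$, and put $\epsilon=4\sum\alpha_j-u$. Both numbers are additive in exact sequences. By \eqref{chi} and Lemma \ref{lattice}, 3), the actions of $\varphi$ and $\varphi^{-1}$ on $H^0(\omega_Z)$ satisfy
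\begin{equation}\label{eps}
u(\varphi^{\pm1})=N,\qquad\epsilon(\varphi)=4\chi_F-N,\qquad\epsilon(\varphi^{-1})=3N-4\chi_F .
\end{equation}

\subsection{Automorphisms of smooth curves}

\begin{lemma}\label{smooth} Let $\psi$ be an automorphism of finite order of a smooth curve $\Gamma$ of genus $p$, acting on $H^0(\omega_\Gamma)$. Then
$$\epsilon(\psi)\geq-\frac{u(\psi)}{2p+1}>-\frac12 .$$
If $\psi$ has at least two fixed points, then $\epsilon(\psi)\geq0$.
\end{lemma}

\begin{proof}
We may assume that $p\geq1$ and that $\psi$ has order $d>1$. If $p=1$, then $\epsilon<0$ only for $\alpha_1=\frac16$. In that case $\epsilon=-\frac13$, and $\psi$ has exactly one fixed point.

Let $p\geq2$. Divide $\Gamma\times\mathbb P^1$ by $(q,s)\mapsto(\psi(q),e^{2\pi i/d}s)$. Let $G$ be the fiber over $0$ of the relatively minimal model, and let $c$ be its number of components. The stable model of $G$ is $\Gamma$, with automorphism $\psi$. Write $u=u(\psi)$, so that $\epsilon(\psi)=4\chi_G-u$. We have $b_1(G)=b_1(\bar G)\leq2p_a(\bar G_{\rm red})=2(p-u)$. As the semistable model is smooth,
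$$c_2(G)=\chi_{\rm top}(G)+2p-2\geq2u+c-1 .$$
Theorem \ref{T3} gives $c_2(G)\leq(8+\frac4p)\chi_G$. Together these yield
$$\epsilon(\psi)\geq\frac{p(c-1)-u}{2p+1}.$$
Since $u\leq p$, it remains to show that two fixed points force $c\geq2$.

On the minimal resolution of the quotient surface, the fiber consists of $\Gamma/\langle\psi\rangle$ and some Hirzebruch--Jung chains. By the Hurwitz formula, the central curve has positive genus or meets at least three chains. So this fiber is the minimal normal crossing model $\bar G$ (see \cite[\S2.1]{LT}). A fixed point $q$ gives a section of the fibration, so the chain over $q$ contains a component of multiplicity one. The exceptional curves of $\bar G\to G$ come from blowing up singular points of the reduced fiber, and thus have multiplicity at least two. Hence two fixed points give two components of $G$.
\end{proof}

\subsection{Automorphisms of stable curves}

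By \eqref{eps}, both inequalities of Theorem \ref{T4} follow from the next lemma.

\begin{lemma} Every automorphism $\phi$ of $Z$, acting on $H^0(\omega_Z)$, satisfies $\epsilon(\phi)\geq-u(\phi)/(2\gamma+1)$.
\end{lemma}

\begin{proof}
Taking residues shows that $H^0(\omega_Z)$ is an extension of the first homology $H_1$ of the dual graph by the space of holomorphic forms on the normalization of $Z$.

Consider an orbit of $m$ components. Let $\Gamma$ be the normalization of one of them. Let $p$ be its genus, and let $n$ be the number of its points over nodes of $Z$. Let $\psi=\phi^m|_\Gamma$, and let $o$ be the number of orbits of $\psi$ on these $n$ points. An exponent $\alpha$ of $\psi$ gives the exponents $(\alpha+j)/m$, $0\leq j<m$, of $\phi$. So the holomorphic forms on this orbit contribute $\epsilon(\psi)+p(m-1)$ to $\epsilon(\phi)$.

The representation $H_1$ is real, so $\epsilon(H_1)=u(H_1)$. Let $C_0$ and $C_1$ be the chain groups of the dual graph. Then $u(H_1)=u(C_1)-u(C_0)$. Summing over the orbits of components, we have $u(C_0)=\sum(m-1)$ and $\dim C_1=\frac12\sum mn$. The invariant part of $C_1$ has one generator for each orbit of edges whose orientation is preserved. Such an orbit gives two orbits of half-edges. So the invariant part has dimension at most $\frac12\sum o$. Altogether,
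$$
\epsilon(\phi)\geq\sum_{\rm orbits}\left(\epsilon(\psi)+\frac{(m-1)(2p-2+n)}2+\frac{n-o}2\right).
$$

Stability gives $2p-2+n\geq1$. If $m\geq2$ or $o<n$, the summand is positive, because $\epsilon(\psi)>-\frac12$. If $m=1$ and $o=n\geq2$, then $\psi$ has two fixed points, and the summand is nonnegative by Lemma \ref{smooth}.

In the remaining case $m=1$ and $n\leq1$. The component is then smooth of genus $p\geq\gamma$, and the summand is at least $-u(\psi)/(2\gamma+1)$. The sum of these numbers $u(\psi)$ is at most $u(\phi)$.
\end{proof}

\subsection{Application to isotrivial families}

Let $f$ be isotrivial. Then $\chi_f=\sum_F\chi_F$, and all stable models are smooth. So $\gamma=g$, and Theorem \ref{T4} gives $\chi_F\leq\frac{g(3g+2)}{4g+2}$ for each fiber.

To see that this is optimal, let $\Gamma$ be the curve $w^2=z^{2g+1}+1$, and let $\psi(z,w)=(e^{2\pi i/(2g+1)}z,-w)$. On the forms $z^{j-1}dz/w$, $1\leq j\leq g$, its exponents are $\frac12+\frac j{2g+1}$. Their sum is $\frac{g(3g+2)}{4g+2}$. Let $\Gamma_1$ be the Fermat curve $y^{4g+2}=x^{4g+2}-1$, with the automorphism $y\mapsto e^{2\pi i/(4g+2)}y$. The diagonal quotient of $\Gamma\times\Gamma_1$ gives an isotrivial fibration over $\mathbb P^1$ with $4g+2$ singular fibers, each having $\varphi=\psi$. By \eqref{chi} it attains the bound. This proves Corollary \ref{C5}.

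\section{Optimality of the inequalities}

We use the existence theorem of Winters \cite{Wi} in the following form. Prescribe the dual graph, the genera and the multiplicities of a connected normal crossing curve $\sum n_iC_i$ with smooth components. Suppose that some $n_i$ equals $1$, and that $n_i$ divides $\sum_{j\neq i}n_jC_iC_j$ for all $i$. Then these data are realized by a fiber of a complex fibration. Applied to normal crossing models, this gives the fibers in Examples \ref{E8}--\ref{AD}.

\begin{example}\label{E8}
Take a smooth rational curve of multiplicity one. Attach to it $g$ copies of the following configuration of $(-2)$-curves, each by its left end. The numbers are the multiplicities.
$$
\begin{array}{ccccccccccccc}
&&&&&&&&3&&&&\\
&&&&&&&&|&&&&\\
2&-&3&-&4&-&5&-&6&-&4&-&2
\end{array}
$$
This is a minimal fiber of genus $g$. Its canonical model is a rational curve with $g$ cusps, all at points of type $E_8$. So $c_2(F)=\frac{55g}6$. At the other extreme, a reduced irreducible fiber with one cusp has $c_1^2(F)=\frac16$. This completes the proof of Theorem \ref{T2}.
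\end{example}

\begin{example}
Let $F=A+2(B_1+\cdots+B_m)$. Here $A$ is irreducible of positive geometric genus, and its only singularities are $c$ ordinary cusps. The $B_i$ are disjoint smooth curves of positive genus, each meeting $A$ transversally in two smooth points. Let $b\geq m$ be the sum of their genera. We use the formulas of \cite[\S3.3]{LT}:
$$
c_1^2(F)=4N_F+F_{\rm red}^2+\alpha_F-\beta_F^-,\qquad12\chi_F=6N_F+F_{\rm red}^2+\alpha_F+\mu_F-\beta_F .
$$
In the notation used there, $N_F=b$, $F_{\rm red}^2=-m$, $\alpha_F=c$, $\mu_F=2c+2m$, $\beta_F=c+m$ and $\beta_F^-=\frac56c$. Hence
$$\frac{c_1^2(F)}{\chi_F}=\frac{24b-6m+c}{3b+c}.$$
Given a rational number $\lambda\in(1,8)$, choose $b\geq m\geq1$ with $(24-3\lambda)b\geq6m$. After multiplying $b$ and $m$ by a common factor, $c=((24-3\lambda)b-6m)/(\lambda-1)$ is an integer. The slope is then $\lambda$. The slopes $1$ and $8$ are given by a cuspidal fiber and by a multiple of a smooth curve. This proves Theorem \ref{T1}, 3).
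\end{example}

\begin{example}\label{AD}
Let $F$ be reduced, irreducible and nodal except at one point, where $f$ is given by $t=H(z,w)$ with $H$ as in the table. The polynomial $H$ has degree one for the weights $(w_1,w_2)$, and $H=0$ has $n$ branches.
\begin{center}
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|c|c|c|c|c|c|}\hline
type & $H$ & $(w_1,w_2)$ & $n$ & $\chi_F$ & $c_1^2(F)$\\ \hline
$A_{2p}$ & $w^2-z^{2p+1}$ & $(\frac1{2p+1},\frac12)$ & $1$ & $\frac{p^2}{4p+2}$ & $\frac{(2p-1)^2}{4p+2}$\\ \hline
$A_{2p+1}$ & $w^2-z^{2p+2}$ & $(\frac1{2p+2},\frac12)$ & $2$ & $\frac p4$ & $\frac{p^2}{p+1}$\\ \hline
$D_{2p+2}$ & $z(w^2-z^{2p})$ & $(\frac1{2p+1},\frac p{2p+1})$ & $3$ & $\frac{p(p+1)}{4p+2}$ & $p$\\ \hline
\end{tabular}
\end{center}
Let $Q$ be the partial normalization of $F$ at this point. Its arithmetic genus is $q=g-p-n+1$. The last column is asserted only for $q\geq1$.

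We argue as in Lemma \ref{cusps}. The weighted blow-up $z=s^{dw_1}z'$, $w=s^{dw_2}w'$ gives the nodal fiber $Q\cup T$. Here $T$ is the smooth completion of $H(z',w')=1$. It has genus $p$ and meets $Q$ in $n$ points. The forms $z'^{j-1}dz'/H_w(z',w')$, $1\leq j\leq p$, on $T$ have exponents $1-jw_1-w_2$, and all other exponents of $\varphi$ vanish. This gives $N=p$ and the value of $\chi_F$. If $q\geq1$, then $Z=Q\cup T$, and \eqref{c1} gives
$$c_1^2(F)=(2p-2+n)(1-w_1-w_2)=\sigma(p,n)\chi_F .$$
\end{example}

\medskip\noindent{\it Optimality in Theorem \ref{T3}.} Let $Z_0$ be a stable curve of genus $g$. Suppose first that $\sigma(Z_0)=4-\frac4g$. Take the fiber obtained from a hyperelliptic involution as in Lemma \ref{smooth}. It is a double rational curve meeting $2g+2$ disjoint $(-2)$-curves, and its stable model is smooth. We have $\chi_F=\frac g2$ and $c_2(F)=4g+2$. So $c_1^2(F)=2g-2$, as required.

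Otherwise $\sigma(Z_0)=\sigma(p,n)<4-\frac4g$, where $p=p_a(Y)$ and $n=n(Y)\in\{1,2,3\}$ for a minimizing subcurve $Y$. Note that each $\sigma(\,\cdot\,,n)$ is strictly increasing. We claim that $q=g-p-n+1\geq p$.

If $n=3$, then $\sigma(p,3)<4-\frac4g$ means $g>2p+2$, which gives the claim. If $n\leq2$ and the complement of $Y$ is connected, then it has genus $q\geq1$, and minimality gives $q\geq p$. Otherwise $n=2$, and the complement consists of two tails of genera $q_1,q_2\geq1$. Then $\sigma(q_i,1)\geq\sigma(p,2)>\sigma(p,1)$, so $q=q_1+q_2-1>p$.

Now take the fiber of Example \ref{AD} with these $p$ and $n$, and with $Q$ smooth of genus $q$. Its stable model has $\sigma(Z)=\sigma(p,n)$, and equality holds. \hfill$\Box$

\medskip\noindent{\it Optimality in Theorem \ref{T4}.} For $1\leq\gamma\leq g$, take a rational fiber with $g-\gamma$ nodes and one point of type $A_{2\gamma}$. It has the prescribed invariant $\gamma$, with $N=\gamma$ and $\chi_F=\gamma^2/(4\gamma+2)$. For $\gamma=\infty$, take an irreducible fiber with one point of type $A_3$. It has $N=1$ and $\chi_F=\frac14$. These fibers attain the lower bound. The dual fiber $F^*$ of \cite{LT} is obtained from $F$ by a base change, so it has the same stable model. By \cite[Theorem 1.1]{LT} it has the same $N$, and $\chi_{F^*}=N-\chi_F$. So the dual fibers attain the upper bound. \hfill$\Box$

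\bigskip\noindent{\it Questions}: Two finer problems are not settled here.

1) What is the closure of the set of pairs $(\chi_F/g,\ c_1^2(F)/g)$?

2) What is the optimal upper bound for $c_2(F)$ when $Z$ has no tail of genus one? Theorems \ref{T3} and \ref{T4} give $c_2(F)\leq8N$ in this case.

\begin{thebibliography}{99}

\bibitem{AFS} J. Alper, M. Fedorchuk, D. I. Smyth: {\it Singularities with $\mathbb G_m$-action and the log minimal model program for $\overline M_g$}, J. Reine Angew. Math., {\bf 721} (2016), 1--41. Table numbers refer to arXiv:1010.3751.

\bibitem{BX} H. Blum, C. Xu: {\it Uniqueness of K-polystable degenerations of Fano varieties}, Ann. of Math., {\bf 190} (2019), 609--656.

\bibitem{BC} S. Boucksom, H. Chen: {\it Okounkov bodies of filtered linear series}, Compos. Math., {\bf 147} (2011), 1205--1229.

\bibitem{CH} M. Cornalba, J. Harris: {\it Divisor classes associated to families of stable varieties, with applications to the moduli space of curves}, Ann. Sci. \'Ecole Norm. Sup., {\bf 21} (1988), 455--475.

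\bibitem{EHN15} D. Eriksson, L. H. Halle, J. Nicaise: {\it A logarithmic interpretation of Edixhoven's jumps for Jacobians}, Adv. Math., {\bf 279} (2015), 532--574.

\bibitem{EHN24} D. Eriksson, L. H. Halle, J. Nicaise: {\it Base change conductors through intersection theory and quotient singularities}, arXiv:2410.15370.

\bibitem{FT} M. Franciosi, E. Tenni: {\it On Clifford's theorem for singular curves}, Proc. London Math. Soc., {\bf 108} (2014), 225--252.

\bibitem{Ha} M. Hattori: {\it Minimizing CM degree and specially K-stable varieties}, arXiv:2211.03108.

\bibitem{LT} J. Lu, S.-L. Tan: {\it Inequalities between the Chern numbers of a singular fiber in a family of algebraic curves}, Trans. Amer. Math. Soc., {\bf 365} (2013), 3373--3396. Statement numbers refer to arXiv:1003.1767.

\bibitem{Ta94} S.-L. Tan: {\it On the invariants of base changes of pencils of curves}, I, Manuscripta Math., {\bf 84} (1994), 225--244.

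\bibitem{Ta96} S.-L. Tan: {\it On the invariants of base changes of pencils of curves}, II, Math. Z., {\bf 222} (1996), 655--676.

\bibitem{Vi} E. Viehweg: {\it Weak positivity and the additivity of the Kodaira dimension for certain fibre spaces}, Adv. Stud. Pure Math., {\bf 1} (1983), 329--353.

\bibitem{Wi} G. B. Winters: {\it On the existence of certain families of curves}, Amer. J. Math., {\bf 96} (1974), 215--228.

\bibitem{Xi87} G. Xiao: {\it Fibered algebraic surfaces with low slope}, Math. Ann., {\bf 276} (1987), 449--466.

\end{thebibliography}
\end{document}
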